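\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
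\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Ec}{\mathcal E^{\mathrm{cur}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{Cartan subalgebras of finite Lie conformal algebras\\ and Lie pseudosuperalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
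\maketitle

\begin{abstract}
We settle the existence and conjugacy problems for Cartan subalgebras of arbitrary finite Lie conformal algebras and, more generally, of finite Lie pseudosuperalgebras over the enveloping algebra of a finite-dimensional Lie algebra $\fd$. It is proved that a Cartan subalgebra exists if and only if the even part has no nonzero homomorphism into $W(\fd)$. For a Lie conformal algebra this means that it has no Virasoro quotient. Without any further hypothesis, the minimal Engel subalgebras are conjugate by a product of two exponentials of nilpotent zero modes, and they coincide with the Cartan subalgebras whenever the latter exist. If the even part is solvable, one exponential suffices, and the Cartan subalgebras are parametrized bijectively by an explicit finite-dimensional vector space. These results extend the theorem of Omirov and Tan on solvable Lie conformal algebras and apply to finite vertex superalgebras.
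\end{abstract}

\section{Introduction}

Lie conformal algebras are modules over $\C[\partial]$ with a bracket modelled on the commutators of quantum fields \cite{Kac}. Bakalov, D'Andrea and Kac \cite{BDK} replaced $\C[\partial]$ by the enveloping algebra $H=U(\fd)$ of a finite-dimensional Lie algebra $\fd$ and obtained Lie pseudoalgebras. These are ordinary Lie algebras when $\fd=0$ and Lie conformal algebras when $\dim\fd=1$. The finite semisimple objects are classified in \cite{DK,BDK}. They are built from current algebras $\Cur(\fg)$ and from subalgebras of the pseudoalgebra of vector fields $W(\fd)$, which is the Virasoro conformal algebra $\Vir$ when $\dim\fd=1$. Levi's theorem fails in this setting, so a general finite algebra need not be a semidirect product of a semisimple algebra and a solvable one.

D'Andrea and Marchei \cite{DM} constructed Cartan subalgebras of finite vertex algebras. Omirov and Tan \cite[Theorems~4.6 and~4.13]{OT} then proved that finite solvable Lie conformal algebras have Cartan subalgebras, and that any two of them are related by some finite product of exponentials of nilpotent zero modes. They obtained existence and conjugacy for current conformal algebras as well, and observed that $\Vir$ and $\Vir\ltimes\Cur(\fg)$ have no Cartan subalgebra. To our knowledge these are the strongest results available. They leave three questions open: which finite algebras have Cartan subalgebras, whether these are always conjugate, and what replaces them when they do not exist. We answer all three, for every finite Lie pseudosuperalgebra $\cL$ over $U(\fd)$. Below, $\cE$ denotes the even part of $\cL$.

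Our existence criterion (Theorem~\ref{th:criterion}) states that $\cL$ has a Cartan subalgebra if and only if every homomorphism $\cE\to W(\fd)$ is zero. In particular, \emph{a finite Lie conformal algebra has a Cartan subalgebra if and only if it has no quotient isomorphic to $\Vir$.}

Our conjugacy theorem needs no such condition. We call the generalized zero-weight submodule of a nilpotent subalgebra of $\cE$ an \emph{Engel subalgebra} of $\cL$. Minimal Engel subalgebras always exist, and they are exactly the Cartan subalgebras as soon as $\cL$ has one. By Theorem~\ref{th:conjugacy}, any two of them satisfy
\[
\cK_2=\exp(d_y)\exp(d_x)(\cK_1),
\]
where $d_x$ and $d_y$ are nilpotent zero modes of elements of the derived algebra of $\cE$. Hence every finite Lie pseudosuperalgebra has a root decomposition that is unique up to an inner automorphism. For $\Vir\ltimes\Cur(\fg)$ its zero component is $\Vir\ltimes\Cur(\fh)$, where $\fh$ is a Cartan subalgebra of $\fg$.

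For a solvable Lie pseudoalgebra $\cR$ we obtain a sharper statement, which is new for Lie conformal algebras too. Let $\cC$ be a Cartan subalgebra, $\cR^+$ the sum of its nonzero root modules, and $H_+$ the augmentation ideal of $H$. Theorem~\ref{th:solvable} says that
\[
\cR^+/H_+\cR^+\longrightarrow\{\text{Cartan subalgebras of }\cR\},\qquad x\longmapsto\exp(d_x)(\cC),
\]
is a bijection. Thus one exponential suffices, and the Cartan subalgebras are parametrized by a vector space of dimension $\rank\cR-\rank\cC$. In the nonsolvable case we do not know whether two exponentials can always be replaced by one. Proposition~\ref{pr:one} reduces this to the same question for finite-dimensional semisimple Lie algebras.

Several ideas come from earlier work. The induction along a flag of ideals, with complements to a rank-one ideal as its basic step, is the scheme of \cite[Lemma~4.12 and Theorem~4.13]{OT}. The existence proof in \cite{OT} rests on the modification theorem of \cite{DM}; we replace it by an explicit splitting formula, which requires neither commutativity of $H$ nor freeness of the algebra. For finite-dimensional Lie algebras, the description of Cartan subalgebras as minimal Engel subalgebras is due to Barnes \cite{Barnes}. The passage through Borel subalgebras and the single exponential in the solvable case are also classical \cite{Bourbaki,Humphreys}. For the reduction to the even part in finite-dimensional Lie superalgebras, see \cite{PS}.

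Section~2 collects the definitions and the results of \cite{BDK} that we use. Section~3 treats generalized weights and nilpotent actions. Solvable algebras are studied in Section~4 and arbitrary ones in Section~5. Section~6 contains the applications to conformal and vertex superalgebras.

We work over an algebraically closed field $\kk$ of characteristic zero. All pseudoalgebras and modules are \emph{finite}, that is, finitely generated over $H=U(\fd)$, and no freeness is assumed. We abbreviate Lie pseudoalgebra to \emph{LPA} and Lie pseudosuperalgebra to \emph{LPSA}. The letters $\cR$ and $\cN$ denote a solvable and a nilpotent LPA, respectively.

\section{Preliminaries}

In this section we fix notation and state the known results on which the proofs depend; see \cite{BDK} and \cite[\S\S2--3]{DM}.

The Hopf algebra $H$ is a Noetherian domain with coproduct $\Delta$ and counit $\eps$. We put $H_+=\ker\eps$. The rank of an $H$-module is the dimension of its localization over the skew field of fractions of $H$. The divided powers $\partial^{(I)}$, $I\in\mathbb Z_{\ge0}^{\dim\fd}$, of a basis of $\fd$ form a basis of $H$, and $\Delta(\partial^{(I)})=\sum_{J+K=I}\partial^{(J)}\otimes\partial^{(K)}$. Regard $H^{\otimes n}$ as a right $H$-module through the iterated coproduct. For every $H$-module $\cM$ the map
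\begin{equation}\label{eq:straight}
H^{\otimes(n-1)}\otimes\cM\longrightarrow H^{\otimes n}\otimes_H\cM,\qquad f\otimes m\longmapsto(f\otimes1)\otimes_Hm,
\end{equation}
is bijective. We write $\sigma$ for the transposition of the first two tensor factors.

\begin{definition}
An \emph{LPSA} is a $\mathbb Z/2$-graded $H$-module $\cL=\cL_{\bar0}\oplus\cL_{\bar1}$ with an even $H\otimes H$-linear map $\cL\otimes\cL\to H^{\otimes2}\otimes_H\cL$, $a\otimes b\mapsto[a*b]$, such that
\[
[b*a]=-(-1)^{|a||b|}\sigma[a*b],\qquad
[a*[b*c]]=[[a*b]*c]+(-1)^{|a||b|}\sigma[b*[a*c]].
\]
Here, if $[a*b]=\sum_ig_i\otimes_Hc_i$ and $f\in H^{\otimes2}$, then
\begin{align*}
[(f\otimes_Ha)*b]&=\textstyle\sum_i(f\otimes1)(\Delta\otimes\id)(g_i)\otimes_Hc_i,\\
[a*(f\otimes_Hb)]&=\textstyle\sum_i(1\otimes f)(\id\otimes\Delta)(g_i)\otimes_Hc_i.
\end{align*}
An \emph{LPA} is an LPSA with $\cL_{\bar1}=0$. A module $\cM$ is defined by an action $a*m\in H^{\otimes2}\otimes_H\cM$ satisfying the corresponding Jacobi identity.
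\end{definition}

For $H=\C[\partial]$, the substitution $\partial\otimes1=-\lambda$, $1\otimes\partial=\partial+\lambda$ turns $[a*b]$ into the $\lambda$-bracket of a Lie conformal superalgebra.

By \eqref{eq:straight}, there is a unique finite expansion
\[
a*m=\sum_I(\partial^{(I)}\otimes1)\otimes_Ha_Im .
\]
The elements $a_Im$ are the \emph{coefficients} of $a*m$. For $\cA\subseteq\cL$ and $\cU\subseteq\cM$, let $\cA\cdot\cU$ be the $H$-submodule generated by the coefficients of all $a*u$ with $a\in\cA$, $u\in\cU$. For the adjoint module we write $[\cA,\cU]$, and we put $\cL'=[\cL,\cL]$. Subalgebras and ideals are graded $H$-submodules. Solvability, nilpotence and the radical $\Rad$ are defined as usual. We say that $\cL$ \emph{acts nilpotently} on $\cM$ if the chain $\cM\supseteq\cL\cdot\cM\supseteq\cL\cdot(\cL\cdot\cM)\supseteq\cdots$ reaches zero.

For $\xi\in H^*$, the operator $a_\xi=\sum_I\xi(\partial^{(I)})a_I$ is called a \emph{mode} of $a$. The \emph{zero mode} $d_a=a_\eps$ is obtained by applying to $a*m$ the map $(f\otimes g)\otimes_Hm'\mapsto\eps(f)gm'$. Hence $d_a$ is $H$-linear and $d_{ha}=\eps(h)d_a$. Let $a$ be even. Applying $\eps$ to the first factor of the Jacobi identity shows that $d_a$ is a derivation of $\cL$ and that
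\begin{equation}\label{eq:zero}
[d_a,d_b]=d_{d_ab}.
\end{equation}
If $d_a$ is nilpotent, then $\exp(d_a)$ is an automorphism of $\cL$. Products of such automorphisms are called \emph{inner}.

Let $\cL$ be an LPA and $\phi\in\Hom_H(\cL,H)$. An element $0\ne v\in\cM$ is a \emph{weight vector} of weight $\phi$ if $a*v=(\phi(a)\otimes1)\otimes_Hv$ for all $a\in\cL$. In this case $Hv$ is a submodule, and it is free of rank one if $\phi\neq0$ \cite[\S3.1]{DM}. A \emph{flag} of $\cM$ is a chain of submodules $0=\cM_0\subset\dots\subset\cM_r=\cM$ in which each $\cM_i/\cM_{i-1}$ is generated over $H$ by a weight vector. The weights $\phi_1,\dots,\phi_r$ of these vectors are the \emph{characters} of the flag. Finally, set $\cM^\phi_{-1}=0$ and
\[
\cM^\phi_{j+1}=\operatorname{Span}_H\bigl\{m\in\cM\mid a*m-(\phi(a)\otimes1)\otimes_Hm\in H^{\otimes2}\otimes_H\cM^\phi_j\ \text{ for all }a\in\cL\bigr\}.
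\]
The union $\cM^\phi=\cM^\phi(\cL)$ of these submodules is the \emph{generalized weight submodule} of weight $\phi$.

\begin{theorem}[{\cite[\S14]{BDK}; see also \cite[\S3]{DM}}]\label{th:lie}
\leavevmode
\begin{enumerate}
\item Every finite module over a solvable LPA has a flag.
\item Every finite module $\cM$ over a nilpotent LPA is the direct sum of its submodules $\cM^\phi$, and $\cM^\phi$ is free over $H$ for $\phi\ne0$.
\end{enumerate}
\end{theorem}

In the situation of (ii) we write $\cM^+=\bigoplus_{\phi\ne0}\cM^\phi$.

For a finite-dimensional Lie algebra $\fg$, the \emph{current} LPA is $\Cur(\fg)=H\otimes\fg$ with
\[
[(f\otimes x)*(g\otimes y)]=(f\otimes g)\otimes_H(1\otimes[x,y]).
\]
The LPA $W(\fd)=H\otimes\fd$ is given by
\[
[(1\otimes x)*(1\otimes y)]=(1\otimes1)\otimes_H(1\otimes[x,y])+(y\otimes1)\otimes_H(1\otimes x)-(1\otimes x)\otimes_H(1\otimes y).
\]
We need the classification of finite semisimple LPAs only in the following form.

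\begin{theorem}[{\cite[\S13]{BDK}}]\label{th:class}
\leavevmode
\begin{enumerate}
\item Every nonzero subalgebra of $W(\fd)$ is simple. In particular, it is not solvable.
\item Every finite semisimple LPA has an ideal isomorphic to $\Cur(\fg)$, with $\fg$ semisimple or zero, such that the quotient embeds into a finite direct sum of copies of $W(\fd)$.
\end{enumerate}
\end{theorem}

\section{Generalized weights and nilpotent actions}

This section establishes the basic properties of Engel subalgebras and a nilpotence criterion for superalgebras. For the conformal versions of Lemmas~\ref{le:exact} and~\ref{le:cartan}, see \cite[\S4]{OT}.

\begin{lemma}\label{le:derived}
The weight of a weight vector vanishes on the derived algebra. Consequently, $\cR'$ acts nilpotently on every finite $\cR$-module, and so does the zero mode of every element of $\cR'$.
\end{lemma}

\begin{proof}
If $v$ has weight $\phi$, then both $a*(b*v)$ and $\sigma(b*(a*v))$ equal $(\phi(a)\otimes\phi(b)\otimes1)\otimes_Hv$. Thus $[a*b]*v=0$. By \eqref{eq:straight} with $n=3$, this means $\sum_I(\partial^{(I)}\otimes1)\Delta(\phi(a_Ib))=0$. By \eqref{eq:straight} with $n=2$ and $\cM=H$, all $\phi(a_Ib)$ vanish. For a flag of an $\cR$-module we obtain $\cR'\cdot\cM_i\subseteq\cM_{i-1}$, which gives the second assertion.
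\end{proof}

\begin{lemma}\label{le:exact}
Let $\cM$ be an $\cN$-module.
\begin{enumerate}
\item For every submodule $\cU$, we have $\cU^\phi=\cU\cap\cM^\phi$ and $(\cM/\cU)^\phi=(\cM^\phi+\cU)/\cU$.
\item $\cM^0$ is the largest submodule on which $\cN$ acts nilpotently, and $\cM^+\subseteq\cN\cdot\cM$.
\item Suppose that $\cN\subseteq\cR$ and that $\cM$ is an $\cR$-module with a given flag. Then $\cM^0(\cN)=0$ if and only if every character of the flag is nonzero on $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $j$, homomorphisms respect the submodules $\cM^\phi_j$. Together with the direct sum decompositions of $\cU$, $\cM$ and $\cM/\cU$, this proves (i). The first part of (ii) is immediate from the definition. The second follows from (i), since $\cN$ acts trivially on $\cM/\cN\cdot\cM$. For (iii), the $i$th factor of the flag is its own generalized weight submodule of weight $\phi_i|_{\cN}$. By (i), $\cM^0(\cN)$ vanishes exactly when the zero components of all factors vanish.
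\end{proof}

The \emph{normalizer} of a subalgebra $\cS\subseteq\cL$ is $N_\cL(\cS)=\{x\in\cL\mid[\cS,x]\subseteq\cS\}$.

\begin{proposition}\label{pr:product}
Let $\cL$ be an LPSA and $\cN\subseteq\cL_{\bar0}$ a nilpotent subalgebra. For the adjoint action of $\cN$,
\[
[\cL^\phi,\cL^\psi]\subseteq\cL^{\phi+\psi}.
\]
Moreover, $\cL^0(\cN)$ is a self-normalizing subalgebra containing $N_\cL(\cN)$.
\end{proposition}

\begin{proof}
We prove $[\cL^\phi_i,\cL^\psi_j]\subseteq\cL^{\phi+\psi}$ by induction on $i+j$; it is trivial if $i=-1$ or $j=-1$. Let $u$ and $v$ be among the defining generators of $\cL^\phi_i$ and $\cL^\psi_j$, and put $w_I=u_Iv$. For $a\in\cN$, write the Jacobi identity for $a,u,v$ in $H\otimes H\otimes\cL$ by means of \eqref{eq:straight}. By the induction hypothesis,
\[
\sum_{K,I}\partial^{(K)}\otimes\partial^{(I)}\otimes a_Kw_I\equiv
\sum_{J,I}\phi(a)\partial^{(J)}\otimes\partial^{(I)}\otimes w_{I+J}
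+\sum_I\psi(a)\otimes\partial^{(I)}\otimes w_I
\]
modulo $H\otimes H\otimes\cL^{\phi+\psi}$. Suppose that some $w_I$ lies outside $\cL^{\phi+\psi}$, and choose such an $I$ of maximal total degree. Comparing the coefficients of $\partial^{(I)}$ in the middle factor shows that the class of $w_I$ is a weight vector of weight $\phi+\psi$ in $\cL/\cL^{\phi+\psi}$. This contradicts Lemma~\ref{le:exact}(i).

Thus $\cL^0$ is a subalgebra. It is graded because $\cL_{\bar0}$ and $\cL_{\bar1}$ are $\cN$-submodules, and it contains $\cN$ by nilpotence. If $x$ normalizes $\cN$ or $\cL^0$, then $\cN$ annihilates the class of $x$ in $\cL/\cL^0$. Since $(\cL/\cL^0)^0=0$, we get $x\in\cL^0$.
\end{proof}

\begin{definition}
A \emph{Cartan subalgebra} of an LPSA $\cL$ is a nilpotent subalgebra equal to its normalizer. An \emph{Engel subalgebra} is a subalgebra of the form $\cL^0(\cN)$, where $\cN$ is a nilpotent subalgebra of $\cL_{\bar0}$, possibly zero. It is \emph{minimal} if it contains no other Engel subalgebra of $\cL$.
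\end{definition}

\begin{lemma}\label{le:cartan}
A nilpotent subalgebra $\cC$ of an LPA $\cL$ is a Cartan subalgebra if and only if $\cL^0(\cC)=\cC$. In this case $\cC$ is a maximal nilpotent subalgebra, its image in any quotient of $\cL$ is a Cartan subalgebra, and $\cL=\cC\oplus\cL^+$ with $\cL^+\subseteq\cL'$.
\end{lemma}

\begin{proof}
If $\cL^0(\cC)=\cC$, apply Proposition~\ref{pr:product}. Otherwise $\cC$ acts nilpotently on $\cL^0(\cC)/\cC\ne0$. It therefore annihilates a nonzero class, and $N_\cL(\cC)\ne\cC$. Every nilpotent subalgebra containing $\cC$ lies in $\cL^0(\cC)$, which gives maximality. The remaining assertions follow from Lemma~\ref{le:exact}(i) and~(ii).
\end{proof}

The next proposition is what allows us to pass from the even part to the whole superalgebra.

\begin{proposition}\label{pr:super}
Let $\cM$ be a graded module over an LPSA $\cS$. If $\cS_{\bar0}$ acts nilpotently on $\cM$, then so does $\cS$.
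\end{proposition}

\begin{proof}
The hypothesis passes to quotients and $\cM$ is Noetherian. It therefore suffices to show that, if $\cM\neq0$, then $\cS$ annihilates a nonzero element.

Let $\fa\subseteq\operatorname{End}_\kk(\cM)$ be the span of the modes of all elements of $\cS$. Applying $\xi\otimes\eta$ to the Jacobi identity gives, for homogeneous $a,b$,
\[
a_\xi b_\eta-(-1)^{|a||b|}b_\eta a_\xi=\sum_I(a_Ib)_{\zeta_I},\qquad
\zeta_I(h)=(\xi\otimes\eta)\bigl((\partial^{(I)}\otimes1)\Delta(h)\bigr).
\]
Hence $\fa$ is a Lie superalgebra. Its even elements are nilpotent by hypothesis. Its odd elements are nilpotent because $\alpha^2=\frac12[\alpha,\alpha]$.

Choose a homogeneous $m\ne0$ annihilated by $\cS_{\bar0}$. The space $\fa m$ is spanned by the coefficients of $a*m$, where $a$ runs over a finite set of $H$-generators of $\cS$, so it is finite-dimensional. The annihilator of $m$ in $\fa$ is thus a graded subalgebra of finite codimension containing $\fa_{\bar0}$. Let $\alpha_1,\dots,\alpha_n$ be odd elements forming a basis modulo this subalgebra. By the Poincar\'e--Birkhoff--Witt theorem, $V=U(\fa)m$ is spanned by the vectors $\alpha_{i_1}\cdots\alpha_{i_s}m$ with $i_1<\dots<i_s$. So $V$ is finite-dimensional. The homogeneous elements of $\fa$ form a weakly closed set of nilpotent operators on $V$. By Jacobson's form of Engel's theorem \cite[Chapter~II, \S2]{Jacobson}, they annihilate a common nonzero vector. This vector is annihilated by $\cS$.
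\end{proof}

\section{Cartan subalgebras of finite solvable Lie pseudoalgebras}

In this section we construct and parametrize all Cartan subalgebras of a solvable LPA. Both steps rest on one splitting lemma.

\subsection{The existence of Cartan subalgebras}

A \emph{complement} to an ideal $\cA$ of $\cK$ is a subalgebra $\cC$ such that $\cK=\cC\oplus\cA$ as $H$-modules.

\begin{lemma}\label{le:split}
Let $\cK$ be an LPA and let $m\in\cK$ be a weight vector of weight $\phi\ne0$ for the adjoint action. Put $\cA=Hm$ and assume that $\cK/\cA$ is nilpotent. Then $\cA$ has a complement. For any complement $\cC$, the map $t\mapsto\exp(td_m)(\cC)$ is a bijection from $\kk$ onto the set of all complements.
\end{lemma}

\begin{proof}
Since $\phi\neq0$, we have $m\in\cK'$, and hence $\phi(m)=0$ by Lemma~\ref{le:derived}. Skew-symmetry gives $[m*b]=-(1\otimes\phi(b))\otimes_Hm$. Therefore
\begin{equation}\label{eq:dm}
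d_mb=-\phi(b)m,\qquad d_m^2=0.
\end{equation}

We first reduce to the case $\ker\phi=\cA$. The ideal $\cI=\ker\phi$ contains $\cK'$ and $\cA$, and $[\cA,\cI]=0$. So $\cI$ is a module over the nilpotent algebra $\cK/\cA$. Its submodule $\cA$ has weight $\phi$, and the action on $\cI/\cA$ is nilpotent. By Lemma~\ref{le:exact}, $\cI=\cJ\oplus\cA$, where $\cJ=\cI^0$ is an ideal of $\cK$. If $\cC$ is any complement, then $\cI=(\cC\cap\cI)\oplus\cA$. Here $\cC\cap\cI$ is a submodule isomorphic to $\cI/\cA$, so it equals $\cJ$. Thus the complements in $\cK$ correspond bijectively to those in $\cK/\cJ$, compatibly with $\exp(td_m)$. We may therefore assume that $\cJ=0$.

Now $\cK'\subseteq\cA$ and $\cA$ is free. Hence $[a*b]=\omega(a,b)\otimes_Hm$ for a unique $H\otimes H$-linear map $\omega\colon\cK\otimes\cK\to H\otimes H$, and
\[
\omega(a,m)=\phi(a)\otimes1,\qquad\omega(m,b)=-1\otimes\phi(b).
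\]
The $H$-submodules complementary to $\cA$ are the kernels of the $H$-linear maps $q\colon\cK\to H$ with $q(m)=1$. Such a kernel is a subalgebra if and only if it is abelian. Expanding $\omega\bigl(b-q(b)m,\,c-q(c)m\bigr)$, we see that this happens if and only if
\begin{equation}\label{eq:q}
\omega(b,c)=\phi(b)\otimes q(c)-q(b)\otimes\phi(c)\qquad\text{for all }b,c\in\cK.
\end{equation}
The Jacobi identity of $\cK$ reads
\begin{equation}\label{eq:jac}
\phi(a)\otimes\omega(b,c)=-\omega(a,b)\otimes\phi(c)+\sigma\bigl(\phi(b)\otimes\omega(a,c)\bigr)
\end{equation}
in $H^{\otimes3}$. Choose $a\in\cK$ and $\xi\in H^*$ with $\xi(\phi(a))=1$, and define
\[
q(b)=(\xi\otimes\id)\,\omega(a,b).
\]
This map is $H$-linear and $q(m)=1$. Applying $\xi$ to the first factor of \eqref{eq:jac} gives exactly \eqref{eq:q}. So a complement exists.

Let $q$ now be any solution of \eqref{eq:q} with $q(m)=1$. If $q+r$ is another one, then $\phi(b)\otimes r(c)=r(b)\otimes\phi(c)$. Taking $b=a$ and applying $\xi\otimes\id$ gives $r=t\phi$ with $t=\xi(r(a))\in\kk$. Conversely, every $q+t\phi$ is a solution, and distinct values of $t$ give distinct kernels. By \eqref{eq:dm}, $(q+t\phi)\circ\exp(td_m)=q$. Hence $\ker(q+t\phi)=\exp(td_m)(\ker q)$.
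\end{proof}

Let $\cR\ne0$. Choose a flag of its adjoint module, and let $\cA=Hm$ be the first nonzero term, where $m$ has weight $\phi$. The algebra $\bar\cR=\cR/\cA$ has a shorter flag. By Lemma~\ref{le:cartan}, every Cartan subalgebra of $\cR$ maps onto a Cartan subalgebra of $\bar\cR$. The next lemma describes the fibres of this map.

\begin{lemma}\label{le:fibre}
Let $\bar\cC$ be a Cartan subalgebra of $\bar\cR$ and $\cK$ its preimage in $\cR$.
\begin{enumerate}
\item If $\phi=0$, then $\cK$ is the only Cartan subalgebra of $\cR$ with image $\bar\cC$.
\item If $\phi\neq0$, then $\phi|_\cK\ne0$, and the Cartan subalgebras of $\cR$ with image $\bar\cC$ are exactly the complements to $\cA$ in $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi=0$, then $\cA$ is central, so $\cK$ is nilpotent. It is self-normalizing because $\bar\cC$ is. Uniqueness follows from the maximality in Lemma~\ref{le:cartan}.

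Let $\phi\ne0$. Lemma~\ref{le:cartan} gives $\cR=\cK+\cR'$, and $\phi$ vanishes on $\cR'\supseteq\cA$. Hence $\phi$ is nonzero on every subalgebra $\cC$ with $\cC+\cA=\cK$. If such a $\cC$ is Cartan, then $\cC\cap\cA\subseteq\cR^0(\cC)\cap\cR^\phi(\cC)=0$. Conversely, a complement $\cC$ is isomorphic to $\bar\cC$ and thus nilpotent. The image of $\cR^0(\cC)$ in $\bar\cR$ is $\bar\cC$, so $\cR^0(\cC)=\cK^0(\cC)=\cC$.
\end{proof}

\begin{theorem}\label{th:exists}
Every finite solvable LPA has a Cartan subalgebra.
\end{theorem}

\begin{proof}
Use induction on the length of a flag. A Cartan subalgebra of $\bar\cR$ lifts to one of $\cR$ by Lemmas~\ref{le:fibre} and~\ref{le:split}.
\end{proof}

\subsection{Conjugacy of Cartan subalgebras}

Fix a Cartan subalgebra $\cC$ of $\cR$, and write $\cR=\cC\oplus\cR^+$. The $H$-module $\cR^+$ is free, so $\cR^+/H_+\cR^+$ is a vector space of dimension $\rank\cR-\rank\cC$. For $x\in\cR^+\subseteq\cR'$, the zero mode $d_x$ is nilpotent by Lemma~\ref{le:derived}, and it depends only on the class of $x$ modulo $H_+\cR^+$.

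\begin{theorem}\label{th:solvable}
The map $x\mapsto\exp(d_x)(\cC)$ induces a bijection from $\cR^+/H_+\cR^+$ onto the set of Cartan subalgebras of $\cR$.
\end{theorem}

\begin{proof}
We use induction on the length of a flag, the case $\cR=0$ being trivial. Keep the notation of Lemma~\ref{le:fibre}, and let $\bar\cC$ be the image of $\cC$. By Lemma~\ref{le:exact}, $\cR^+$ maps onto $\bar\cR^+$. The image of $\exp(d_x)(\cC)$ is $\exp(d_{\bar x})(\bar\cC)$.

If $\phi=0$, then $\cA\subseteq\cC$ and $\cR^+\cong\bar\cR^+$. The assertion follows from Lemma~\ref{le:fibre}(i) and the induction hypothesis.

If $\phi\neq0$, then $\cA\subseteq\cR^+$ and $\cR^+/\cA=\bar\cR^+$. Since $\bar\cR^+$ is free, this extension of $H$-modules splits. We obtain an exact sequence
\[
0\longrightarrow\kk m\longrightarrow\cR^+/H_+\cR^+\longrightarrow\bar\cR^+/H_+\bar\cR^+\longrightarrow0 .
\]
For $x\in\cR^+$ we have $d_xm=\eps(\phi(x))m=0$, so $d_x$ and $d_m$ commute by \eqref{eq:zero}. Therefore
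\[
\exp(d_{x+tm})(\cC)=\exp(td_m)\bigl(\exp(d_x)(\cC)\bigr),\qquad t\in\kk.
\]
By Lemmas~\ref{le:fibre}(ii) and~\ref{le:split}, the line $x+\kk m$ is mapped bijectively onto the set of Cartan subalgebras with image $\exp(d_{\bar x})(\bar\cC)$. The induction hypothesis completes the proof.
\end{proof}

\begin{example}
Let $\cR=\C[\partial]a\oplus\C[\partial]m$ be the Lie conformal algebra with $[a_\lambda m]=\lambda m$ and $[a_\lambda a]=[m_\lambda m]=0$. Its Cartan subalgebras are exactly the submodules $\C[\partial](a+t\,\partial m)$, $t\in\C$. Here all zero modes are nilpotent and the Lie algebra $\cR/\partial\cR$ is abelian. So the Cartan subalgebras of $\cR$ cannot be read off from those of $\cR/\partial\cR$.
\end{example}

\section{Cartan subalgebras of arbitrary finite Lie pseudosuperalgebras}

In this section $\cL$ is any finite LPSA and $\cE=\cL_{\bar0}$. We first single out an ideal of $\cE$ that always has Cartan subalgebras, and then recover the minimal Engel subalgebras of $\cL$ from them.

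\subsection{The current radical}

Let $\Cur(\fg)$ be the ideal of $\cE/\Rad\cE$ given by Theorem~\ref{th:class}(ii). We call its preimage $\Ec\subseteq\cE$ the \emph{current radical} of $\cE$, and write $p\colon\Ec\to\Cur(\fg)$ for the projection. For a subalgebra $\fs\subseteq\fg$, put $\cE(\fs)=p^{-1}(\Cur(\fs))$. This algebra is solvable whenever $\fs$ is.

We use the following classical facts about $\fg$ \cite[Chapters~VII and~VIII]{Bourbaki}. Every solvable subalgebra lies in a Borel subalgebra, and every nilpotent element lies in $[\fb,\fb]$ for some Borel subalgebra $\fb$. A Cartan subalgebra of a Borel subalgebra is a Cartan subalgebra of $\fg$. The intersection of two Borel subalgebras contains a Cartan subalgebra of $\fg$.

For an $H$-submodule $\cU\subseteq\Cur(\fg)$, let $\coeff(\cU)$ be the smallest subspace $U\subseteq\fg$ with $\cU\subseteq H\otimes U$. Take $u=\sum f_i\otimes x_i$ and $v=\sum g_j\otimes y_j$, where each of the families $f_i$ and $g_j$ is linearly independent. Under the identification $H^{\otimes2}\otimes_H\Cur(\fg)=H\otimes H\otimes\fg$ we have $[u*v]=\sum f_i\otimes g_j\otimes[x_i,y_j]$. As in \cite[\S4.1]{OT}, it follows that
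\begin{equation}\label{eq:coeff}
\coeff([\cU,\cV])=[\coeff(\cU),\coeff(\cV)],\qquad N_{\Cur(\fg)}(\Cur(\fs))=\Cur(N_\fg(\fs)).
\end{equation}
In particular, if $\cU$ is a solvable or nilpotent subalgebra, then so is $\coeff(\cU)$.

\begin{lemma}\label{le:borel}
Every solvable subalgebra of $\cE$ lies in $\cE(\fb)$ for some Borel subalgebra $\fb$ of $\fg$. The ideal $\Ec$ is the sum of all solvable subalgebras of $\cE$. It is also the intersection of the kernels of all homomorphisms $\cE\to W(\fd)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:class}(i), every homomorphism $\cE\to W(\fd)$ vanishes on every solvable subalgebra $\cS$. By Theorem~\ref{th:class}(ii), the intersection of the kernels of these homomorphisms lies in $\Ec$. Hence $\cS\subseteq\Ec$. By \eqref{eq:coeff}, $\coeff(p(\cS))$ is solvable, so $\cS\subseteq\cE(\fb)$ for some $\fb$. Finally, $\fg$ is the sum of its Borel subalgebras. Thus $\Ec$ is the sum of the solvable algebras $\cE(\fb)$, and every homomorphism into $W(\fd)$ vanishes on it.
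\end{proof}

\begin{proposition}\label{pr:core}
For a subalgebra $\cC\subseteq\cE$, the following conditions are equivalent:
\begin{enumerate}
\item $\cC$ is a Cartan subalgebra of $\Ec$;
\item $\cC$ is a Cartan subalgebra of $\cE(\fb)$ for some Borel subalgebra $\fb$ of $\fg$;
\item $\cC$ is a Cartan subalgebra of $\cE(\fh)$ for some Cartan subalgebra $\fh$ of $\fg$.
\end{enumerate}
In \textup{(iii)} we have $p(\cC)=\Cur(\fh)$. In particular, $\Ec$ has Cartan subalgebras.
\end{proposition}

\begin{proof}
Lemma~\ref{le:borel} shows that (i) implies (ii).

Assume (ii). By Lemma~\ref{le:cartan}, $p(\cC)$ is a Cartan subalgebra of $\Cur(\fb)$. The algebra $\fh=\coeff(p(\cC))$ is nilpotent, so $p(\cC)=\Cur(\fh)$ by maximality. By \eqref{eq:coeff}, $\fh$ is self-normalizing in $\fb$. It is therefore a Cartan subalgebra of $\fb$, and hence of $\fg$. Since $\cC\subseteq\cE(\fh)\subseteq\cE(\fb)$, we obtain (iii).

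Assume (iii). Then $p(\cC)$ is a Cartan subalgebra of the abelian algebra $\Cur(\fh)$, so it equals $\Cur(\fh)$. If $x\in\Ec$ normalizes $\cC$, then $p(x)$ normalizes $\Cur(\fh)$. By \eqref{eq:coeff}, $x\in\cE(\fh)$, and hence $x\in\cC$. This proves (i).

The last assertion follows by applying Theorem~\ref{th:exists} to $\cE(\fh)$.
\end{proof}

\subsection{The existence of Cartan subalgebras}

We now describe the minimal Engel subalgebras of $\cL$.

\begin{theorem}\label{th:engel}
The map $\cC\mapsto\cL^0(\cC)$ is a bijection from the set of Cartan subalgebras of $\Ec$ onto the set of minimal Engel subalgebras of $\cL$. Every Engel subalgebra contains a minimal one. For $\cK=\cL^0(\cC)$ we have
\begin{equation}\label{eq:K}
\cK\cap\Ec=\cC,\qquad\cK_{\bar0}=N_\cE(\cC),\qquad\cK_{\bar0}/\cC\cong\cE/\Ec .
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{le:exact} and~\ref{le:cartan}, $\cK\cap\Ec=(\Ec)^0(\cC)=\cC$. Hence the map is injective, and $\cC$ is an ideal of $\cK_{\bar0}$. Proposition~\ref{pr:product} then gives $\cK_{\bar0}=N_\cE(\cC)$. Since $\cC$ acts trivially on $\cE/\Ec$, the algebra $\cK_{\bar0}=\cE^0(\cC)$ maps onto this quotient. This proves \eqref{eq:K}.

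Next, let $\cU=\cL^0(\cN)$ be any Engel subalgebra. We show that $\cU\supseteq\cL^0(\cC_1)$ for some Cartan subalgebra $\cC_1$ of $\Ec$. By Lemma~\ref{le:borel}, $\cN$ lies in some $\cB=\cE(\fb)$. The subalgebra $\cS=\cB\cap\cU$ is solvable and contains $\cN$. Let $\cC_1$ be a Cartan subalgebra of $\cS$, and choose a flag of the $\cS$-module $\cL/\cU$. Since $(\cL/\cU)^0(\cN)=0$, all its characters are nonzero by Lemma~\ref{le:exact}(iii). They vanish on $\cS'$, and $\cS=\cC_1+\cS'$, so they remain nonzero on $\cC_1$. By Lemma~\ref{le:exact}(iii) again, $(\cL/\cU)^0(\cC_1)=0$, that is, $\cL^0(\cC_1)\subseteq\cU$. In particular $\cB^0(\cC_1)\subseteq\cS$, whence
\[
\cB^0(\cC_1)=\cS^0(\cC_1)=\cC_1 .
\]
Thus $\cC_1$ is a Cartan subalgebra of $\cB$, and of $\Ec$ by Proposition~\ref{pr:core}.

It follows that every minimal Engel subalgebra is in the image of our map. Conversely, suppose that $\cU\subseteq\cL^0(\cC)$. Intersecting $\cL^0(\cC_1)\subseteq\cL^0(\cC)$ with $\Ec$ gives $\cC_1\subseteq\cC$. By maximality $\cC_1=\cC$, so $\cU=\cL^0(\cC)$. Hence $\cL^0(\cC)$ is minimal.
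\end{proof}

The following criterion is the first main result of the paper.

\begin{theorem}\label{th:criterion}
For a finite LPSA $\cL$ with even part $\cE$, the following conditions are equivalent:
\begin{enumerate}
\item $\cL$ has a Cartan subalgebra;
\item every homomorphism $\cE\to W(\fd)$ is zero;
\item $\cE/\Rad\cE$ is the current algebra of a semisimple or zero Lie algebra.
\end{enumerate}
If they hold, the Cartan subalgebras of $\cL$ are exactly its minimal Engel subalgebras.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:borel}, (ii) is equivalent to $\cE=\Ec$, and this equality implies (iii). If (iii) holds, then $\cE$ is a sum of solvable subalgebras, so $\cE=\Ec$.

Suppose that $\cE=\Ec$, and let $\cK=\cL^0(\cC)$ be a minimal Engel subalgebra as in Theorem~\ref{th:engel}. By \eqref{eq:K}, $\cK_{\bar0}=\cC$, and this algebra acts nilpotently on $\cK$. By Proposition~\ref{pr:super}, $\cK$ is nilpotent. It is self-normalizing by Proposition~\ref{pr:product}. So $\cK$ is a Cartan subalgebra.

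Conversely, let $\cK$ be a Cartan subalgebra of $\cL$, and put $\cU=\cL^0(\cK_{\bar0})$. Then $\cK\subseteq\cU$, and $\cK$ acts nilpotently on $\cU/\cK$ by Proposition~\ref{pr:super}. Since $\cK$ is self-normalizing, $\cU=\cK$. By Theorem~\ref{th:engel}, $\cK\supseteq\cL^0(\cC)$ for some Cartan subalgebra $\cC$ of $\Ec$. The nilpotent algebra $\cK_{\bar0}$ contains $\cC$ and lies in $\Ec$ by Lemma~\ref{le:borel}. Hence $\cK_{\bar0}=\cC$, and $\cK=\cL^0(\cC)$ is a minimal Engel subalgebra. Finally, \eqref{eq:K} gives $\cE/\Ec=0$.
\end{proof}

\subsection{Conjugacy of Cartan and minimal Engel subalgebras}

If $\cS\subseteq\cE$ is solvable and $x\in\cS'$, then $d_x$ is nilpotent on all of $\cL$, by Lemma~\ref{le:derived} applied to the $\cS$-module $\cL$. The automorphisms of $\cS$ in Theorem~\ref{th:solvable} therefore extend to inner automorphisms of $\cL$. Moreover, every automorphism $\tau$ of $\cL$ satisfies $\tau(\cL^0(\cC))=\cL^0(\tau(\cC))$. These observations lead to the second main result.

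\begin{theorem}\label{th:conjugacy}
Let $\cK_1$ and $\cK_2$ be minimal Engel subalgebras of a finite LPSA $\cL$. There are $x,y\in\cE'$, with $d_x$ and $d_y$ nilpotent on $\cL$, such that
\[
\cK_2=\exp(d_y)\exp(d_x)(\cK_1).
\]
In particular, this holds for any two Cartan subalgebras of $\cL$.
\end{theorem}

\begin{proof}
Write $\cK_i=\cL^0(\cC_i)$ as in Theorem~\ref{th:engel}. By Proposition~\ref{pr:core}, $\cC_i$ is a Cartan subalgebra of some $\cE(\fb_i)$. Choose a Cartan subalgebra $\fh$ of $\fg$ inside $\fb_1\cap\fb_2$, and a Cartan subalgebra $\cC_3$ of $\cE(\fh)$. By Proposition~\ref{pr:core}, $\cC_3$ is a Cartan subalgebra of $\Ec$, and hence of both $\cE(\fb_1)$ and $\cE(\fb_2)$. Theorem~\ref{th:solvable} provides $x\in\cE(\fb_1)'$ and $y\in\cE(\fb_2)'$ with
\[
\exp(d_x)(\cC_1)=\cC_3,\qquad\exp(d_y)(\cC_3)=\cC_2.
\]
Passing to zero-weight submodules proves the first assertion. The second follows from Theorem~\ref{th:criterion}.
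\end{proof}

For a Cartan subalgebra $\cC$ of $\Ec$, we thus have a \emph{root decomposition}
\[
\cL=\cK\oplus\bigoplus_{\phi\ne0}\cL^\phi(\cC),\qquad[\cL^\phi,\cL^\psi]\subseteq\cL^{\phi+\psi},
\]
with $\cK=\cL^0(\cC)$ and with free root modules $\cL^\phi$. It exists for every finite LPSA. By the preceding proof, it is unique up to an inner automorphism.

We say that $\cK=\cL^0(\cC)$ \emph{lies over} $\fh$ if $p(\cC)=\Cur(\fh)$. The minimal Engel subalgebras can now be listed without repetition.

\begin{corollary}\label{co:param}
Let $\fh$ be a Cartan subalgebra of $\fg$. There is a minimal Engel subalgebra $\cK=\cL^0(\cC)$ lying over $\fh$. Put $\cU=\cE(\fh)^+(\cC)$. Then $x\mapsto\exp(d_x)(\cK)$ induces a bijection from $\cU/H_+\cU$ onto the set of minimal Engel subalgebras lying over $\fh$, and
\[
\dim\cU/H_+\cU=\rank\cE-\rank\cK_{\bar0}-(\dim\fg-\dim\fh).
\]
If $\cE$ is solvable, this parametrizes all Cartan subalgebras of $\cL$.
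\end{corollary}

\begin{proof}
By Proposition~\ref{pr:core} and Theorem~\ref{th:engel}, the minimal Engel subalgebras over $\fh$ correspond bijectively to the Cartan subalgebras of the solvable algebra $\cE(\fh)$. Apply Theorems~\ref{th:exists} and~\ref{th:solvable}. The dimension is $\rank\cE(\fh)-\rank\cC$. Here $\rank\cE(\fh)=\rank\Ec-\dim\fg+\dim\fh$, and $\rank\Ec-\rank\cC=\rank\cE-\rank\cK_{\bar0}$ by \eqref{eq:K}. If $\cE$ is solvable, then $\fg=0$ and Theorem~\ref{th:criterion} applies.
\end{proof}

The next proposition shows that a second exponential can be needed only on account of the finite-dimensional Lie algebra $\fg$.

\begin{proposition}\label{pr:one}
Let $\cK_1$ and $\cK_2$ be minimal Engel subalgebras lying over $\fh_1$ and $\fh_2$. If $\fh_2=\exp(\ad e)(\fh_1)$ for a nilpotent element $e\in\fg$, then $\cK_2=\exp(d_z)(\cK_1)$ for some $z\in\cE'$ with $d_z$ nilpotent.
\end{proposition}

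\begin{proof}
Choose $\fb$ with $e\in[\fb,\fb]$, and $x\in\cE(\fb)'$ with $p(x)=1\otimes e$. The automorphism $\exp(d_x)$ induces $\id\otimes\exp(\ad e)$ on $\Cur(\fg)$. Hence $\exp(d_x)(\cK_1)$ lies over $\fh_2$. By Corollary~\ref{co:param}, $\cK_2=\exp(d_y)\exp(d_x)(\cK_1)$ for some $y\in\cE(\fh_2)'\subseteq\Rad\cE\subseteq\cE(\fb)$.

Take a flag $(\cM_i)$ of the $\cE(\fb)$-module $\cL$. Let $\cJ$ consist of the elements of $\cE(\fb)\cap\cE'$ on which all its characters vanish. Then $\cJ\supseteq\cE(\fb)'$, so $\cJ$ is a subalgebra containing $x$. By Lemma~\ref{le:derived}, $\cE(\fh_2)'$ acts nilpotently on $\cL$, and hence on each factor of the flag. This forces $y\in\cJ$. By \eqref{eq:zero}, the zero modes of the elements of $\cJ$ form a Lie algebra of operators, and each of them maps $\cM_i$ into $\cM_{i-1}$. The Baker--Campbell--Hausdorff series therefore terminates and gives $\exp(d_y)\exp(d_x)=\exp(d_z)$ with $z\in\cJ$.
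\end{proof}

\begin{remark}
The hypothesis of Proposition~\ref{pr:one} always holds if $\fg$ is a sum of copies of $\mathfrak{sl}_2$. Indeed, let $\fh_1\subset\mathfrak{sl}_2$ be diagonal and $\fh_2=g\fh_1g^{-1}$ with $g=(g_{ij})\in SL_2$. If $g_{11}=g_{22}=0$, then $\fh_2=\fh_1$. Otherwise $g_{11}t+g_{22}t^{-1}=2$ for some $t\ne0$, and $g\operatorname{diag}(t,t^{-1})$ is unipotent. We do not know whether the hypothesis holds for every semisimple $\fg$. If it does, one exponential suffices in Theorem~\ref{th:conjugacy}. If it does not, two are necessary already for $\fd=0$.
\end{remark}

\section{Conformal algebras and finite vertex superalgebras}

In this section $\kk=\C$ and $H=\C[\partial]$. Then $W(\fd)\cong\Vir$, and $d_x$ is the operator $[x_\lambda\,\cdot\,]$ at $\lambda=0$.

\begin{corollary}\label{co:conformal}
A finite Lie conformal superalgebra has a Cartan subalgebra if and only if its even part has no quotient isomorphic to $\Vir$. Any two Cartan subalgebras are conjugate by a product of two exponentials of nilpotent zero modes. If the even part is solvable, one exponential suffices.
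\end{corollary}

\begin{proof}
Let $\Vir=\C[\partial]\ell$ and $0\ne f\in\C[\partial]$. The leading coefficient in $\lambda$ of
\[
[f(\partial)\ell_\lambda f(\partial)\ell]=f(-\lambda)f(\partial+\lambda)(\partial+2\lambda)\ell
\]
is a nonzero scalar multiple of $\ell$. Thus every nonzero homomorphism into $\Vir$ is surjective. Now apply Theorems~\ref{th:criterion} and~\ref{th:conjugacy} and Corollary~\ref{co:param}.
\end{proof}

The following examples show what the minimal Engel subalgebras look like when no Cartan subalgebra exists.

\begin{example}
Let $\cL=\Vir\ltimes\Cur(\fg)$ with $\fg$ semisimple. The current radical is $\Cur(\fg)$. Since $[h_\lambda\ell]=\lambda h$ for $h\in\fg$, the minimal Engel subalgebras are the algebras $\Vir\ltimes\Cur(\fh)$, where $\fh$ runs over the Cartan subalgebras of $\fg$.

For the centerless $N=2$ conformal superalgebra, with generators $\ell,J,G^+,G^-$, the current radical of the even part is $\C[\partial]J$. The only minimal Engel subalgebra is $\Vir\ltimes\C[\partial]J$, and the root modules are $\C[\partial]G^\pm$.
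\end{example}

Finally, let $\cV$ be a finite vertex superalgebra and $\cV^{\mathrm{Lie}}$ its underlying Lie conformal superalgebra. Following \cite{DM}, a \emph{Cartan subalgebra} of $\cV$ is a vertex subalgebra that is a Cartan subalgebra of $\cV^{\mathrm{Lie}}$. In the purely even case, existence is proved in \cite{DM} and inner conjugacy in \cite[Theorem~4.15]{OT}. We obtain the complete list, in the super case as well.

\begin{theorem}\label{th:vertex}
Every finite vertex superalgebra $\cV$ has a Cartan subalgebra $\cU$. Let $\cV_{\bar0}^+$ be the sum of the nonzero generalized weight submodules of $\cU_{\bar0}$ in $\cV_{\bar0}$. For $x\in\cV_{\bar0}^+$, the map $\exp(x_{(0)})$ is an automorphism of $\cV$, and $x\mapsto\exp(x_{(0)})(\cU)$ induces a bijection from $\cV_{\bar0}^+/\partial\cV_{\bar0}^+$ onto the set of Cartan subalgebras of $\cV$.
\end{theorem}

\begin{proof}
The even part is a finite vertex algebra, so its Lie conformal algebra is solvable by \cite[Theorem~3.3]{AD}. Corollary~\ref{co:param} gives the stated parametrization of the Cartan subalgebras of $\cV^{\mathrm{Lie}}$. The nilpotent operator $d_x=x_{(0)}$ is a derivation of all $n$th products and annihilates the vacuum. Its exponential is therefore an automorphism of $\cV$.

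It remains to check that a Cartan subalgebra $\cU=\cV^0(\cC)$ of $\cV^{\mathrm{Lie}}$ is a vertex subalgebra. It contains the vacuum, which is central. For $a\in\cC$, $u\in\cV^0_i$ and $v\in\cV^0_j$, the Wick formula \cite{Kac} reads
\[
[a_\lambda{:}uv{:}]={:}[a_\lambda u]v{:}+{:}u[a_\lambda v]{:}+\int_0^\lambda[[a_\lambda u]_\mu v]\,d\mu .
\]
We prove that ${:}uv{:}\in\cU$ by induction on $i+j$. The induction hypothesis and Proposition~\ref{pr:product} place the right-hand side in $\cU[\lambda]$. Thus $\cC$ annihilates the class of ${:}uv{:}$ in $\cV/\cU$. Since $(\cV/\cU)^0(\cC)=0$, this class is zero.
\end{proof}

\end{document}
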